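\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,dsfont}
\usepackage[margin=1in]{geometry}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\one}{{\mathds 1}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tA}{\widetilde A}
\newcommand{\tB}{\widetilde B}
\newcommand{\blk}[4]{\left[\begin{array}{cc}#1&#2\\ #3&#4\end{array}\right]}

\begin{document}

\title{\sc Sharp constants, exact ranges and majorization in the monotonicity version of Epstein's Concavity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlen and Zhang proved a monotonicity version of Epstein's Concavity Theorem for unital Schwarz maps. We study the two-weight form of their inequality, which compares $A^a\Phi(K)B^b$ with $\Phi^\dagger(A)^aK\Phi^\dagger(B)^b$. For $0\le a,b\le\frac12$ with $a+b<1$, and for each individual $2$-positive map $\Phi$, we find the best constant in every Schatten norm and quasi-norm. It is a power of an induced norm of $\Phi$ or of $\Phi^\dagger$, and no normalization of $\Phi$ is needed. When $K$ is self-adjoint, our inequalities hold for all positive maps. We determine the exact range of exponents for $2$-positive maps, for Schwarz maps and for positive maps; the three ranges are different. Finally, we strengthen the trace inequalities to a two-step majorization of singular values. For unital trace preserving $2$-positive maps, this identifies all continuous increasing functions of the singular values for which monotonicity holds.
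\end{abstract}

\medskip
\centerline{Key Words: monotonicity, trace inequality, Schwarz maps, majorization, interpolation}
\centerline{MSC: 15A45, 39B62, 81P45}

\section{Introduction}

A concavity theorem for a trace functional often has a companion, asserting that the functional increases under the adjoint of a suitable positive map. This paper is about the companion of Epstein's theorem.

We write $M_n(\C)$ for the $n\times n$ matrices and $M_n^{++}(\C)$ for the positive definite ones. Throughout, $\Phi:M_m(\C)\to M_n(\C)$ is a positive linear map and $\Phi^\dagger$ is its Hilbert--Schmidt adjoint. It is a {\em Schwarz map} if $\Phi(K^*K)\ge\Phi(K)^*\Phi(K)$ for all $K$. This forces $\Phi(\one)\le\one$, and every $2$-positive map with $\Phi(\one)\le\one$ is a Schwarz map \cite{Choi74}. We call $\Phi$ {\em sesquiunital} if $\Phi(\one)=\one$ and $\Phi^\dagger(\one)=\frac nm\one$, and {\em doubly stochastic} if in addition $m=n$. For $0<s\le\infty$, $\|X\|_s$ is the Schatten (quasi-)norm, and
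$$\|\Phi\|_{s\to s}:=\max_{X\ne0}\|\Phi(X)\|_s/\|X\|_s\ .$$
Unless stated otherwise, $A,B\in M_n^{++}(\C)$ and $\Phi^\dagger(\one)$ is invertible. In inequalities without negative powers, these invertibility assumptions are removed by continuity, with $A^0=\one$ and with $\Phi$ approximated by $(1-\varepsilon)\Phi+\frac\varepsilon m\tr[\,\cdot\,]\one$.

The monotonicity version of the Lieb Concavity Theorem \cite{Lieb73} goes back to Uhlmann \cite{Uhl77}. We use it in the form of \cite[Theorem 1.4]{CZ22}.

\begin{thm}[Uhlmann]\label{U}
For every Schwarz map $\Phi$, all $0\le p\le1$ and all $K\in M_m(\C)$,
\begin{equation}\label{uhl}
\tr[\Phi(K)^*A^p\Phi(K)B^{1-p}]\le\tr[K^*\Phi^\dagger(A)^pK\Phi^\dagger(B)^{1-p}]\ .
\end{equation}
\end{thm}

From this, Carlen and Zhang deduced the following \cite[Theorems 1.9 and 3.3]{CZ22}. Its case $q=1$ is the monotonicity version of Epstein's theorem \cite{Ep73}.

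\begin{thm}[Carlen--Zhang]\label{CZ}
Let $0<p\le q\le1$, and let $\Phi$ be a unital Schwarz map, sesquiunital if $q<1$. Then for all $K\in M_m(\C)$,
\begin{equation}\label{cz}
\tr[(\Phi(K)^*A^p\Phi(K))^{q/p}]\le\Big(\frac nm\Big)^{1-q}\tr[(K^*\Phi^\dagger(A)^pK)^{q/p}]\ .
\end{equation}
\end{thm}

Both theorems compare Schatten norms of the matrices
\begin{equation}\label{WZ}
W:=A^a\Phi(K)B^b\quad{\rm and}\quad Z:=\Phi^\dagger(A)^aK\Phi^\dagger(B)^b\ ,\qquad{\rm and\ we\ put}\quad\theta:=a+b\ .
\end{equation}
In Theorem~\ref{CZ}, $a=p/2$, $b=0$, and the Schatten exponent is $r=2q/p$.

Several other cases with $1/r=\theta$ are known. For $A=B$ and $a=b$, positivity of $\Phi$ is enough, by Haagerup, Junge and Xu \cite[Theorem 5.1]{HJX10}; this is the estimate behind the data processing inequalities of Beigi \cite{Bei13} and of M\"uller-Hermes and Reeb \cite{MHR17}. For $K=\one$, positivity is again enough, by the work of Kato \cite{Kato} and of Hiai and Jen\v cov\'a \cite{HJ} on $\alpha$-$z$ R\'enyi divergences. Le Merdy and Zadeh \cite{LZ} treated $2$-positive maps with $A=B$ and $0\le a,b\le\frac12$. These authors, except for \cite{Bei13,MHR17}, work in von Neumann algebras. For Schwarz maps there are also inequalities with negative exponents, in \cite[Section 4]{CZ22} and in Zhang's paper \cite[Theorem 1.2]{Zhang21}.

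Our first result gives the best constant for each individual map. Call the pair $(\Phi,K)$ {\em admissible} if $\Phi$ is $2$-positive, or if $\Phi$ is positive and $K=K^*$.

\begin{thm}\label{sharp}
Let $0\le a,b\le\frac12$ and $0<s\le\infty$, and let $(\Phi,K)$ be admissible. If $K\in M_m(\C)$ and $\frac1r=\theta+\frac{1-\theta}s$, then
\begin{equation}\label{main}
\|A^a\Phi(K)B^b\|_r\le\|\Phi\|_{s\to s}^{1-\theta}\,\|\Phi^\dagger(A)^aK\Phi^\dagger(B)^b\|_r\ .
\end{equation}
If $K\in M_n(\C)$ and $\frac1r=\frac{1-\theta}s$, then
\begin{equation}\label{dual}
\|\Phi^\dagger(A)^{-a}\Phi^\dagger(K)\Phi^\dagger(B)^{-b}\|_r\le\|\Phi^\dagger\|_{s\to s}^{1-\theta}\,\|A^{-a}KB^{-b}\|_r\ .
\end{equation}
For every $2$-positive $\Phi$, and for every positive $\Phi$ if $s\ge1$, both constants are best possible, even when $A=B$ and $K\ge0$.
\end{thm}

Suppose $\theta<1$. Then \eqref{main} covers $0<r\le1/\theta$. For $2$-positive $\Phi$ and $1\le r\le\infty$, duality turns \eqref{dual} into the statement that the best $C$ in $\|W\|_r\le C\|Z\|_r$ is $\|\Phi^\dagger\|_{\sigma\to\sigma}^{1-\theta}$, where $\sigma=(1-\theta)r'$ and $r'$ is the conjugate exponent. The best constant is thus determined for every $0<r\le\infty$.

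Taking $s=\infty$, we see that \eqref{uhl} and the case $q=1$ of \eqref{cz} hold for {\em all} positive maps with $\Phi(\one)\le\one$ when $K$ is self-adjoint. For general $K$, the Schwarz property is necessary in \eqref{uhl} \cite[Theorem 1.5]{CZ22}. Next take $\Phi(X)=X\oplus X$, so that $\|\Phi\|_{s\to s}=2^{1/s}$ for every $s$, and let $A=A_1\oplus A_2$ and $B=B_1\oplus B_2$. For $0<\theta<1$, \eqref{main} becomes
$$
\tfrac12\|A_1^aKB_1^b\|_r^r+\tfrac12\|A_2^aKB_2^b\|_r^r\le\big\|\big(\tfrac{A_1+A_2}2\big)^aK\big(\tfrac{B_1+B_2}2\big)^b\big\|_r^r\ ,\qquad 0<r\le1/\theta\ .
$$
This is joint concavity in the whole range of $r$ in which it holds \cite{Hiai16,Zhang20}.

For Schwarz maps and general $K$, interpolation with Theorem~\ref{U} gives a different exponent.

\begin{thm}\label{schw}
Let $\Phi$ be a Schwarz map, $a,b\ge0$, $\theta\le\frac12$, $0<s\le\infty$ and $\frac1r=\theta+\frac{1-2\theta}s$. Then \eqref{main} and \eqref{dual} hold for all $K$, with the constants replaced by $\|\Phi\|_{s\to s}^{1-2\theta}$ and $\|\Phi^\dagger\|_{s\to s}^{1-2\theta}$ respectively.
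\end{thm}

When $\Phi^\dagger(\one)=\one$ and $2\le r\le1/\theta$, the second of these inequalities is \cite[Theorem 1.2]{Zhang21}.

Now suppose that $\Phi(\one)\le\one$. For $s\ge1$, Theorems~\ref{sharp} and~\ref{schw} both imply
\begin{equation}\label{cineq}
\|W\|_r\le c^{1/r-\theta}\,\|Z\|_r\ ,\qquad c:=\|\Phi^\dagger(\one)\|_\infty\ .
\end{equation}
For a sesquiunital map, $c=n/m$, and equality holds when $A$, $B$ and $K$ are identity matrices. We can say exactly when \eqref{cineq} is true.

\begin{thm}\label{range}
Let $a,b\in\R$ and $0<r\le\infty$. Among maps with $\Phi(\one)\le\one$, inequality \eqref{cineq} holds for all $m,n,A,B$ and
\begin{enumerate}
\item[(i)] all admissible pairs $(\Phi,K)$ if and only if $0\le a,b\le\frac12$ and $\theta\le\frac1r\le1$;
\item[(ii)] all Schwarz maps and all $K$ if and only if $a,b\ge0$ and $\theta\le\frac1r\le1-\theta$;
\item[(iii)] all positive maps and all $K$ if and only if $a=b=0$ and $r\ge1$.
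\end{enumerate}
Outside these ranges there are doubly stochastic counterexamples, which in (i) are completely positive and have $K\ge0$.
\end{thm}

The case $a=p/2$, $b=0$, $r=2q/p$ gives the final form of Theorem~\ref{CZ}.

\begin{cl}
Let $0<p\le1$ and $q>0$, and replace $n/m$ by $\|\Phi^\dagger(\one)\|_\infty$ in \eqref{cz}. The resulting inequality holds for all Schwarz maps if and only if $\frac p{2-p}\le q\le1$. It holds for all admissible pairs with $\Phi(\one)\le\one$ if and only if $\frac p2\le q\le1$.
\end{cl}

Finally we go beyond Schatten norms. Let $w_1\ge w_2\ge\cdots$ and $z_1\ge z_2\ge\cdots$ be the singular values of $W$ and $Z$. We treat two cases together:
\begin{enumerate}
\item[(A)] $(\Phi,K)$ is admissible, $0\le a,b\le\frac12$, $0<\theta<1$, and $\kappa:=1$;
\item[(S)] $\Phi$ is a Schwarz map, $a,b\ge0$, $0<\theta<\frac12$, and $\kappa:=1/(1-\theta)$.
\end{enumerate}

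\begin{thm}\label{maj}
Let $\Phi$ be doubly stochastic, and assume (A) or (S). Then there exist $u_1\ge\dots\ge u_n\ge0$ such that for $k=1,\dots,n$,
\begin{equation}\label{twostep}
\sum_{i\le k}w_i^\kappa\le\sum_{i\le k}u_i^\kappa\qquad{\rm and}\qquad\sum_{i\ge k}u_i^{1/\theta}\le\sum_{i\ge k}z_i^{1/\theta}\ .
\end{equation}
\end{thm}

In the next statement, powers of a vector are taken entrywise.

\begin{cl}\label{char}
Let $f:[0,\infty)^n\to\R$ be continuous, symmetric and nondecreasing, and consider doubly stochastic maps on $M_n(\C)$. If $f(x^{1/\kappa})$ is Schur-convex in $x$ and $f(x^\theta)$ is Schur-concave in $x$, then $f(w)\le f(z)$ in cases (A) and (S). In case (A), these conditions are also necessary for the inequality to hold for all $\Phi,A,B,K$, even if only completely positive maps are allowed.
\end{cl}

Spectral refinements of the {\em concavity} theorems appear in \cite{Hiai16,Zhou}. Theorem~\ref{maj} is of a different kind, since it compares the singular values before and after an arbitrary map of the class. Corollary~\ref{Fcor} gives a version for trace functions without double stochasticity.

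Some questions remain open. We do not find the best constant for each individual Schwarz map, nor for merely positive maps when $s<1$. In case (S), we show that the conditions in Corollary~\ref{char} are necessary for trace functions only up to a constant factor (Theorem~\ref{equiv}).

\section{Positivity and interpolation}

This section collects tools, for which we claim no novelty. Standard facts of matrix analysis are in \cite{Bha97,Bha07}. For any positive map $\Psi$, the Russo--Dye Theorem and duality give
\begin{equation}\label{RD}
\|\Psi\|_{\infty\to\infty}=\|\Psi(\one)\|_\infty\ ,\qquad\|\Psi\|_{1\to1}=\|\Psi^\dagger(\one)\|_\infty\ .
\end{equation}
The off-diagonal block $N$ of a positive block matrix with diagonal blocks $X,Y$ equals $X^{1/2}CY^{1/2}$ for a contraction $C$. By H\"older's inequality, which is valid for all positive exponents,
\begin{equation}\label{holder}
\blk XN{N^*}Y\ge0\quad\Longrightarrow\quad\|N\|_r^2\le\|X\|_p\|Y\|_q\ ,\qquad\frac2r=\frac1p+\frac1q\ .
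\end{equation}
Admissibility enters only through the following observation of Choi \cite{Choi80}.

\begin{lm}\label{choi}
If $(\Phi,K)$ is admissible and $\blk XK{K^*}Y\ge0$, then $\blk{\Phi(X)}{\Phi(K)}{\Phi(K)^*}{\Phi(Y)}\ge0$.
\end{lm}

\begin{proof}
Only the case $K=K^*$ needs proof. We may assume $X$ is invertible, so that $Y\ge KX^{-1}K$. With the spectral decomposition $X^{-1/2}KX^{-1/2}=\sum_k\lambda_kE_k$,
$$\blk XKK{KX^{-1}K}=\sum_k\blk1{\lambda_k}{\lambda_k}{\lambda_k^2}\otimes X^{1/2}E_kX^{1/2}\ .$$
Each term remains positive when $\Phi$ is applied to the second factor.
\end{proof}

We use Hirschman's form of the three-lines lemma \cite{Hir53}. For $0\le\tau\le1$ there are probability measures $\mu_0,\mu_1$ on $\R$, depending only on $\tau$, such that every bounded continuous function $g$ on $0\le\Re\zeta\le1$ that is analytic in the interior satisfies
\begin{equation}\label{hir}
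\log|g(\tau)|\le(1-\tau)\int\log|g(it)|\dd\mu_0(t)+\tau\int\log|g(1+it)|\dd\mu_1(t)\ .
\end{equation}
For $\tau=0,1$ we use point masses and omit the term with coefficient zero. Testing against singular vectors of $g(\tau)$ extends \eqref{hir} to matrix-valued $g$ with the operator norm. By Jensen's inequality,
\begin{equation}\label{hir2}
|g(\tau)|\le\Big(\int|g(it)|\dd\mu_0(t)\Big)^{1-\tau}\Big(\int|g(1+it)|\dd\mu_1(t)\Big)^\tau\ .
\end{equation}

We need Stein's interpolation theorem for quasi-norms. The proof by antisymmetric tensor powers follows \cite{SBT17,HKT17}.

\begin{lm}\label{stein}
Let $L_\zeta:M_m(\C)\to M_n(\C)$ be a family of linear maps that is bounded and continuous on $0\le\Re\zeta\le1$ and analytic in the interior. Let $0<p_0,p_1\le\infty$, and suppose $\|L_{k+it}\|_{p_k\to p_k}\le C_k$ for $k=0,1$ and $t\in\R$. Then
$$\|L_\tau\|_{p\to p}\le C_0^{1-\tau}C_1^\tau\qquad{\rm for}\quad\frac1p=\frac{1-\tau}{p_0}+\frac\tau{p_1}\ ,\quad0\le\tau\le1\ .$$
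\end{lm}

\begin{proof}
Let $0<\tau<1$, and let $X=U|X|$ be invertible with $\|X\|_p=1$. Put $X_\zeta=U|X|^{p((1-\zeta)/p_0+\zeta/p_1)}$, or $X_\zeta=X$ if $p=\infty$. Then $G(\zeta):=L_\zeta(X_\zeta)$ satisfies $\|G(k+it)\|_{p_k}\le C_k$. Let $s_j(\cdot)$ denote the decreasingly ordered singular values, and define
$$x_j=\exp\int\log s_j(G(it))\dd\mu_0\ ,\qquad y_j=\exp\int\log s_j(G(1+it))\dd\mu_1\ .$$
Jensen's inequality gives $\|x\|_{p_0}\le C_0$ and $\|y\|_{p_1}\le C_1$. Applying \eqref{hir} to $\wedge^lG$ gives $\prod_{j\le l}s_j(G(\tau))\le\prod_{j\le l}x_j^{1-\tau}y_j^\tau$ for every $l$. This weak log-majorization and H\"older's inequality yield
$\|G(\tau)\|_p\le\|x^{1-\tau}y^\tau\|_p\le C_0^{1-\tau}C_1^\tau$.
\end{proof}

In all our applications, the imaginary part of $\zeta$ only multiplies the input and the output by unitaries, so it has no effect on the norms.

For the $2$-positive case of the next lemma see \cite{Aud09,Sza}. The other case is a Schur test of the kind developed by Coine, Laforge and Ricard \cite{CLR}.

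\begin{lm}\label{attain}
If $\Phi$ is $2$-positive, or if $\Phi$ is positive and $s\ge1$, then $\|\Phi\|_{s\to s}$ is attained at a positive semidefinite matrix.
\end{lm}

\begin{proof}
In the $2$-positive case, apply $\Phi$ to $\blk{|X^*|}X{X^*}{|X|}\ge0$ and use \eqref{holder}. For $s=1$ and $s=\infty$, use \eqref{RD}.

Let $1<s<\infty$. By approximation we may assume that $\Phi$ and $\Phi^\dagger$ send nonzero positive matrices to invertible ones. Let $\lambda$ be the maximum of $\tr[Y\Phi(X)]$ over $X,Y\ge0$ with $\|X\|_s=\|Y\|_{s'}=1$. We must show that $\|\Phi\|_{s\to s}\le\lambda$. At a maximizing pair, the equality case of H\"older's inequality gives $\Phi(X)=\lambda Y^{s'-1}$ and $\Phi^\dagger(Y)=\lambda X^{s-1}$, so $X$ and $Y$ are invertible. Define
$$L_\zeta(H)=Y^{(1-s'(1-\zeta))/2}\,\Phi\big(X^{(1-s\zeta)/2}HX^{(1-s\zeta)/2}\big)\,Y^{(1-s'(1-\zeta))/2}\ .$$
The maps $L_0$ and $L_1$ are positive, with $L_0(\one)=\lambda\one$ and $L_1^\dagger(\one)=\lambda\one$. Since $L_{1/s}=\Phi$, the claim follows from \eqref{RD} and Lemma~\ref{stein}.
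\end{proof}

\section{Proofs of Theorems~\ref{sharp} and~\ref{schw}}

Write $\tA=\Phi^\dagger(A)$ and $\tB=\Phi^\dagger(B)$. For complex $\zeta,\eta$, define
$$T_{\zeta,\eta}(X)=A^\zeta\Phi(\tA^{-\zeta}X\tB^{-\eta})B^\eta\ ,\qquad S^A_\zeta(X)=A^\zeta\Phi(\tA^{-\zeta}X\tA^{-\zeta})A^\zeta\ ,$$
and define $S^B_\zeta$ in the same way. Then $T_{a,b}(Z)=W$. For $K\in M_n(\C)$ we also have $T_{a,b}^\dagger(W')=Z'$, where
$$W':=A^{-a}KB^{-b}\ ,\qquad Z':=\tA^{-a}\Phi^\dagger(K)\tB^{-b}\ .$$

\subsection{The inequalities}

The idea is to split the two-weight problem into two symmetric ones by H\"older's inequality, as in \cite{Zhang20,Kato,HJ}, and to interpolate each of them, as in \cite{HJX10,Bei13}.

\begin{proof}[Proof of \eqref{main} and \eqref{dual}]
We have $S^A_0=\Phi$, while $S^A_{1/2}$ is positive and trace preserving. By \eqref{RD},
\begin{equation}\label{half}
\|S^A_{1/2}\|_{1\to1}=\|(S^A_{1/2})^\dagger\|_{\infty\to\infty}=1\ .
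\end{equation}
Apply Lemma~\ref{stein} at $\tau=2a$ to the families $S^A_{\zeta/2}$ and $(S^A_{\bar\zeta/2})^\dagger$. This gives
\begin{align}
\|S^A_a\|_{p\to p}&\le\|\Phi\|_{s\to s}^{1-2a}&&{\rm for}\quad\tfrac1p=2a+\tfrac{1-2a}s\ ,\label{sym1}\\
\|(S^A_a)^\dagger\|_{p\to p}&\le\|\Phi^\dagger\|_{s\to s}^{1-2a}&&{\rm for}\quad\tfrac1p=\tfrac{1-2a}s\ .\label{sym2}
\end{align}
The same holds for $B$ and $b$, with an exponent that we call $q$. In each case $1/p+1/q=2/r$ for the corresponding $r$ of Theorem~\ref{sharp}.

Conjugating a block matrix by $\tA^{-a}\oplus\tB^{-b}$ changes the off-diagonal block $Z$ into $K$. If we then apply Lemma~\ref{choi} and conjugate by $A^a\oplus B^b$, we obtain
\begin{equation}\label{blk1}
\blk XZ{Z^*}Y\ge0\quad\Longrightarrow\quad\blk{S^A_a(X)}W{W^*}{S^B_b(Y)}\ge0\ .
\end{equation}
The adjoint of a $2$-positive map is $2$-positive, so in the same way
\begin{equation}\label{blk2}
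\blk X{W'}{W'^*}Y\ge0\quad\Longrightarrow\quad\blk{(S^A_a)^\dagger(X)}{Z'}{Z'^*}{(S^B_b)^\dagger(Y)}\ge0\ .
\end{equation}

Normalize $\|Z\|_r=1$. Take $X=|Z^*|^{r/p}$ and $Y=|Z|^{r/q}$, or $X=Y=\one$ if $r=\infty$. Then $\|X\|_p=\|Y\|_q=1$. Since $r/p+r/q=2$, the singular value decomposition of $Z$ shows that the hypothesis of \eqref{blk1} holds. By \eqref{holder} and \eqref{sym1},
$$\|W\|_r^2\le\|S^A_a(X)\|_p\,\|S^B_b(Y)\|_q\le\|\Phi\|_{s\to s}^{2-2\theta}\ .$$
This is \eqref{main}. The same argument, with \eqref{blk2} and \eqref{sym2}, proves \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{schw}]
We may assume $\theta>0$. Let $L_\zeta=T_{\zeta a/(2\theta),\,\zeta b/(2\theta)}$. Then $L_0=\Phi$ and $L_{2\theta}=T_{a,b}$. Theorem~\ref{U} with $p=a/\theta$ says that $\|L_1\|_{2\to2}\le1$, and hence also $\|L_1^\dagger\|_{2\to2}\le1$. Apply Lemma~\ref{stein} at $\tau=2\theta$ to $L_\zeta$ and to $(L_{\bar\zeta})^\dagger$.
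\end{proof}

\subsection{The constants are best possible}

\begin{proof}[End of the proof of Theorem~\ref{sharp}]
In \eqref{dual}, take $A=B=K=X\in M_n^{++}(\C)$. The ratio $\|Z'\|_r/\|W'\|_r$ is then $(\|\Phi^\dagger(X)\|_s/\|X\|_s)^{1-\theta}$. By Lemma~\ref{attain}, its supremum is $\|\Phi^\dagger\|_{s\to s}^{1-\theta}$.

Now suppose that $\|W\|_r\le C\|Z\|_r$ whenever $A=B$ and $K\ge0$, with $r$ as in \eqref{main}.

First let $s\ge1$. Then $r\ge1$ and $1/r'=(1-\theta)/s'$. Given $A=B$, choose $H\ge0$ commuting with $\tA$ such that $\|H\|_r=1$ and $\tr[H\tA^{1-\theta}]=\|\tA^{1-\theta}\|_{r'}$. Put $K=\tA^{-\theta}H$, so that $Z=H$. Then
$$\|\tA\|_{s'}^{1-\theta}=\tr[\tA K]=\tr[A\Phi(K)]=\tr[A^{1-\theta}W]\le C\|A\|_{s'}^{1-\theta}\ .$$
By Lemma~\ref{attain}, $C\ge\|\Phi^\dagger\|_{s'\to s'}^{1-\theta}=\|\Phi\|_{s\to s}^{1-\theta}$.

Next let $s<1$ and let $\Phi$ be $2$-positive. By Lemma~\ref{attain} and the subadditivity of $\|\cdot\|_s^s$, there is a unit vector $\psi$ such that $Y:=\Phi(\psi\psi^*)$ satisfies $\|Y\|_s=\|\Phi\|_{s\to s}$. Take $K=\psi\psi^*$ and $A=B=(Y+\varepsilon\one)^{s-1}$, and let $\varepsilon\downarrow0$. Since $2a,2b\le1$, Jensen's inequality gives
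$$\|Z\|_r=\|\tA^a\psi\|\,\|\tA^b\psi\|\le\langle\psi,\tA\psi\rangle^\theta=(\tr[AY])^\theta\longrightarrow(\tr[Y^s])^\theta\ .$$
Since $1+\theta(s-1)=s/r$, we also have $\|W\|_r\to(\tr[Y^s])^{1/r}$. Hence $C\ge(\tr[Y^s])^{1/r-\theta}=\|\Phi\|_{s\to s}^{1-\theta}$.
\end{proof}

\section{Monotonicity and majorization}

We now interpolate one matrix entry at a time. This reduces the problem to a commutative one. As before, $c=\|\Phi^\dagger(\one)\|_\infty$.

\begin{lm}\label{kernel}
Let $\Phi(\one)\le\one$, assume (A) or (S), and put $\gamma=\kappa\theta\in(0,1)$. There are $n\times m$ matrices $P,Q$ with nonnegative entries such that
\begin{equation}\label{sums}
\sum_jP_{ij}\le1\ ,\qquad\sum_iP_{ij}\le c\ ,\qquad\sum_iQ_{ij}\le1\ ,
\end{equation}
and, for every $i$,
\begin{equation}\label{ker}
w_i^\kappa\le\sum_jP_{ij}^{1-\gamma}Q_{ij}^\gamma\,z_j^\kappa\ .
\end{equation}
\end{lm}

\begin{proof}
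Take singular value decompositions $W=\sum_iw_ie_if_i^*$ and $Z=\sum_jz_jg_jh_j^*$. We use the following fact, valid for any linear map $L$ and any four orthonormal bases:
\begin{quote}
$(*)$ The matrix with entries $|\langle e_i,L(g_jh_j^*)f_i\rangle|$ has row sums at most $\|L\|_{\infty\to\infty}$ and column sums at most $\|L\|_{1\to1}$.
\end{quote}
For a row, apply $L$ to the unitary $\sum_j\epsilon_jg_jh_j^*$ with suitable phases $\epsilon_j$. For a column, use $\sum_i|\langle e_i,Xf_i\rangle|\le\|X\|_1$.

\medskip\noindent{\em Case (A).} Define the nonnegative numbers
$$R^A_{ij}=\langle e_i,S^A_a(g_jg_j^*)e_i\rangle\ ,\qquad R^B_{ij}=\langle f_i,S^B_b(h_jh_j^*)f_i\rangle\ .$$
For any $d_j>0$, we may use \eqref{blk1} with $X=\sum_jz_jd_jg_jg_j^*$ and $Y=\sum_jz_jd_j^{-1}h_jh_j^*$. It gives
$$w_i^2\le\Big(\sum_jR^A_{ij}z_jd_j\Big)\Big(\sum_jR^B_{ij}z_jd_j^{-1}\Big)\ .$$
For fixed $i$, choose $d_j^2=(R^B_{ij}+\varepsilon)/(R^A_{ij}+\varepsilon)$ and let $\varepsilon\downarrow0$. We obtain
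\begin{equation}\label{RR}
w_i\le\sum_j(R^A_{ij}R^B_{ij})^{1/2}z_j\ .
\end{equation}
Apply \eqref{hir2} at $\tau=2a$ to $\zeta\mapsto\langle e_i,S^A_{\zeta/2}(g_jg_j^*)e_i\rangle$, and call the two boundary integrals $P^A_{ij}$ and $Q^A_{ij}$. Then $R^A_{ij}\le(P^A_{ij})^{1-2a}(Q^A_{ij})^{2a}$. By $(*)$, \eqref{RD} and \eqref{half}, the pair $P^A,Q^A$ satisfies \eqref{sums}. Define $P^B,Q^B$ in the same way, and set
$$P=\frac{(\frac12-a)P^A+(\frac12-b)P^B}{1-\theta}\ ,\qquad Q=\frac{aQ^A+bQ^B}\theta\ .$$
These convex combinations satisfy \eqref{sums}. The arithmetic--geometric mean inequality gives
\begin{equation}\label{RPQ}
(R^A_{ij}R^B_{ij})^{1/2}\le P_{ij}^{1-\theta}Q_{ij}^\theta\ ,
\end{equation}
and \eqref{ker} follows from \eqref{RR}.

\medskip\noindent{\em Case (S).} Let $G(\zeta,\eta)$ be the matrix with entries $|\langle e_i,T_{\zeta,\eta}(g_jh_j^*)f_i\rangle|$, so that $w_i\le\sum_jG(a,b)_{ij}z_j$. We claim that for every choice of the four bases,
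\begin{equation}\label{reg}
\|G(\zeta,\eta)\|_\infty\le1\qquad{\rm whenever}\quad\Re\zeta,\Re\eta\ge0\ ,\quad\Re(\zeta+\eta)=\tfrac12\ .
\end{equation}
Imaginary parts can be absorbed in the bases, so it suffices to consider real $\zeta,\eta$.

First let $(\zeta,\eta)=(\frac12,0)$. Fix $x\in[0,\infty)^m$ and $i$, and put $X=\tA^{-1/2}\sum_j\epsilon_jx_jg_jh_j^*$ with suitable phases. Since $\Phi(X)\Phi(X)^*\le\Phi(XX^*)$,
$$\big(G(\tfrac12,0)x\big)_i^2=|\langle e_i,A^{1/2}\Phi(X)f_i\rangle|^2\le\Big\langle e_i,S^A_{1/2}\Big(\sum_jx_j^2g_jg_j^*\Big)e_i\Big\rangle\ .$$
The right side does not depend on the phases. Its sum over $i$ is $\sum_jx_j^2$, because $S^A_{1/2}$ preserves the trace. This proves \eqref{reg} at $(\frac12,0)$, and the point $(0,\frac12)$ is symmetric. For the points in between, apply \eqref{hir2} to each entry along $\zeta\mapsto(\zeta/2,(1-\zeta)/2)$, followed by the arithmetic--geometric mean inequality. This bounds $G$ entrywise by an average of matrices of norm at most $1$, and proves \eqref{reg}.

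Next apply \eqref{hir2} at $\tau=2\theta$ along $\zeta\mapsto(\zeta a/(2\theta),\zeta b/(2\theta))$. We get $G(a,b)_{ij}\le P_{ij}^{1-2\theta}M_{ij}^{2\theta}$, where $P$ satisfies \eqref{sums} by $(*)$, and $\|M\|_\infty\le1$ by \eqref{reg}.

We can write $M_{ij}=(R_{ij}Q_{ij})^{1/2}$, with the row sums of $R$ and the column sums of $Q$ at most $1$. Indeed, if $M$ has strictly positive entries, the Perron--Frobenius Theorem gives strictly positive $x,y$ with $Mx=\lambda y$, $M^Ty=\lambda x$ and $\lambda\le1$. Then take $R_{ij}=M_{ij}x_j/y_i$ and $Q_{ij}=M_{ij}y_i/x_j$. The general case follows by compactness. Finally, since $(1-2\theta)\kappa=1-\gamma$, H\"older's inequality gives
$$w_i\le\sum_jR_{ij}^\theta\,P_{ij}^{1-2\theta}Q_{ij}^\theta z_j\le\Big(\sum_jR_{ij}\Big)^\theta\Big(\sum_jP_{ij}^{1-\gamma}Q_{ij}^\gamma z_j^\kappa\Big)^{1/\kappa}\ .$$
This implies \eqref{ker}.
\end{proof}

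\begin{proof}[Proof of Theorem~\ref{maj}]
Here $m=n$ and $c=1$, so the matrix $P$ of Lemma~\ref{kernel} is doubly substochastic. By increasing its entries, we may assume that it is doubly stochastic. By Birkhoff's Theorem, $P_{ij}=\sum_{\pi:\,\pi(j)=i}\lambda_\pi$, where the $\lambda_\pi>0$ sum to $1$ and $\pi$ runs over some set of permutations. Define vectors $v^\pi$ by
$$v^\pi_j=\frac{Q_{\pi(j)j}}{P_{\pi(j)j}}\,z_j^{1/\theta}\ .$$
Then \eqref{ker} and \eqref{sums} give
\begin{equation}\label{birk}
w_i^\kappa\le\sum_\pi\lambda_\pi\big(v^\pi_{\pi^{-1}(i)}\big)^\gamma\qquad{\rm and}\qquad\sum_\pi\lambda_\pi v^\pi_j\le z_j^{1/\theta}\ .
\end{equation}
Let $v^{\pi\downarrow}$ be the decreasing rearrangement of $v^\pi$. Put $v=\sum_\pi\lambda_\pi v^{\pi\downarrow}$ and $u=v^\theta$, so that $u^\kappa=v^\gamma$. By \eqref{birk} and the concavity of $x\mapsto x^\gamma$,
$$\sum_{i\le k}w_i^\kappa\le\sum_\pi\lambda_\pi\sum_{i\le k}(v_i^{\pi\downarrow})^\gamma\le\sum_{i\le k}v_i^\gamma\ ,\qquad\sum_{j\ge k}z_j^{1/\theta}\ge\sum_\pi\lambda_\pi\sum_{j\ge k}v_j^\pi\ge\sum_{j\ge k}v_j\ .$$
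These are the inequalities \eqref{twostep}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{char}]
By \eqref{twostep}, $w^\kappa$ is weakly submajorized by $u^\kappa$, and $z^{1/\theta}$ is weakly supermajorized by $u^{1/\theta}$. Since $f$ is nondecreasing, the two Schur conditions give $f(w)\le f(u)\le f(z)$; see \cite[3.A.8]{MOA}.

For the converse, let $x$ be majorized by $y$. By continuity we may assume that all entries are positive. Some convex combination $\Psi$ of conjugations by permutation matrices maps ${\rm diag}(y)$ to ${\rm diag}(x)$. The choice $\Phi=\Psi$, $A=B=\one$, $K={\rm diag}(y)$ gives $f(x)\le f(y)$. The choice $\Phi=\Psi^\dagger$, $A=B={\rm diag}(y)$, $K=\one$ gives $f(y^\theta)\le f(x^\theta)$.
\end{proof}

\begin{cl}\label{Fcor}
Let $\Phi(\one)\le\one$, and assume (A) or (S). Let $F$ be continuous and nondecreasing on $[0,\infty)$, with $F(0)=0$, $F(x^{1/\kappa})$ convex and $F(x^\theta)$ concave. Then
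$$\tr\big[F(|W|)\big]\le c\,\tr\big[F(c^{-\theta}|Z|)\big]\ .$$
\end{cl}

\begin{proof}
By \eqref{ker} and convexity, $F(w_i)\le\sum_jP_{ij}F\big((Q_{ij}/P_{ij})^\theta z_j\big)$, where terms with $P_{ij}=0$ are omitted. Sum over $i$ for fixed $j$. By concavity and \eqref{sums}, the result is at most $cF(c^{-\theta}z_j)$.
\end{proof}

With negative exponents, a single majorization suffices.

\begin{thm}
Let $\Phi$ be doubly stochastic, and assume (A). Then the eigenvalues of $|\Phi^\dagger(A)^{-a}\Phi^\dagger(K)\Phi^\dagger(B)^{-b}|^{1/(1-\theta)}$ are weakly submajorized by those of $|A^{-a}KB^{-b}|^{1/(1-\theta)}$.
\end{thm}

\begin{proof}
Take singular value decompositions $W'=\sum_iw'_ie_if_i^*$ and $Z'=\sum_jz'_jg_jh_j^*$, and define $R^A,R^B,P,Q$ from these bases as in Lemma~\ref{kernel}. Note that $R^A_{ij}=\langle g_j,(S^A_a)^\dagger(e_ie_i^*)g_j\rangle$, and similarly for $R^B$. The proof of \eqref{RR}, with \eqref{blk2} in place of \eqref{blk1}, therefore gives $z_j'\le\sum_i(R^A_{ij}R^B_{ij})^{1/2}w_i'$. By \eqref{RPQ}, \eqref{sums} and H\"older's inequality,
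$$(z_j')^{1/(1-\theta)}\le\sum_iP_{ij}\,(w_i')^{1/(1-\theta)}\ .$$
Since $P$ is doubly substochastic, the theorem follows.
\end{proof}

\section{Optimality of the ranges}

\begin{proof}[Proof of Theorem~\ref{range}]
If $\Phi(\one)\le\one$ and $s\ge1$, then \eqref{RD} and Lemma~\ref{stein} give $\|\Phi\|_{s\to s}\le c^{1/s}$. Sufficiency in all three parts now follows from Theorems~\ref{sharp} and~\ref{schw}.

For necessity we use doubly stochastic maps, for which \eqref{cineq} reads $\|W\|_r\le\|Z\|_r$. Let $E_{ij}$ be the matrix units of $M_2(\C)$. Once we know that $a,b\ge0$, we may use singular $A$ and $B$.

\medskip\noindent{\em Completely positive maps.} Let $\Phi(X)=\frac12\tr[X]\one$ on $M_2(\C)$. With $K=B=\one$ and $A={\rm diag}(1,\varepsilon)$, letting $\varepsilon\downarrow0$ shows that $a\ge0$. Likewise $b\ge0$. The choice $A=B=\one$, $K=E_{11}$ gives $2^{1/r-1}\le1$, so $1/r\le1$. If $\theta>0$, the choice $A=B=E_{11}$, $K=\one$ gives $1\le2^{1/r-\theta}$, so $\theta\le1/r$.

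Next let $\Phi$ be the pinching onto the diagonal, $K=E_{11}$ and $B=\one$, and let $A$ be the projection onto the span of $(1,1)$. For $a>0$ we find $\|W\|_r=2^{-1/2}$ and $\|Z\|_r=2^{-a}$, so $a\le\frac12$. Likewise $b\le\frac12$. This proves (i), and these conditions are also necessary in (ii) and (iii).

\medskip\noindent{\em Positive maps.} Let $\Phi(X)=X^T$, $K=E_{12}$, $A=E_{22}$ and $B=E_{11}$. Then $W=E_{21}$, while $Z=0$ unless $a=b=0$. This proves (iii).

\medskip\noindent{\em Schwarz maps.} We dilute a variant of Choi's example \cite{Choi80}. Let $k\ge3$ and $\delta=1/k$. On $M_2(\C)$, define
$$\Theta(Y)=(1-2\delta)Y^T+\delta\,\tr[Y]\one\ .$$
This map is positive, unital and self-adjoint. For $X\in M_{2k}(\C)$ with diagonal blocks $X_0\in M_2(\C)$ and $X_1\in M_{2k-2}(\C)$, put
\begin{equation}\label{example}
\Psi(X)=\delta\,\Theta(X_0)+\frac{\tr[X_1]}{2k}\one\in M_2(\C)\ ,\qquad\Phi(X)=\Psi(X)\otimes\one_k\ .
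\end{equation}
Then $\Phi$ is doubly stochastic. We check that $\Psi$, and hence $\Phi$, is a Schwarz map. Since $\Psi$ is unital, $\Psi(X^*X)-\Psi(X)^*\Psi(X)$ is unchanged when a multiple of $\one$ is added to $X$. We may therefore assume $\tr[X_1]=0$. Using $(X^*X)_0\ge X_0^*X_0$ and \eqref{RD},
$$\Psi(X^*X)\ge\delta\,\Theta(X_0^*X_0)\ge\delta^2\,\tr[X_0^*X_0]\one\ge\delta^2\|\Theta(X_0)\|_\infty^2\one\ge\Psi(X)^*\Psi(X)\ .$$

Take $K=E_{12}\oplus0$, $A=E_{22}\otimes\one_k$ and $B=E_{11}\otimes\one_k$. The upper left blocks of $\tA$ and $\tB$ are ${\rm diag}(\delta,1-\delta)$ and ${\rm diag}(1-\delta,\delta)$, and both matrices are diagonal. Hence
\begin{equation}\label{exWZ}
W=\delta(1-2\delta)\,E_{21}\otimes\one_k\ ,\qquad Z=\delta^\theta E_{12}\oplus0\ .
\end{equation}
Thus $\|W\|_r/\|Z\|_r=(1-2/k)\,k^{1/r+\theta-1}$, which is unbounded as $k\to\infty$ if $1/r>1-\theta$. This proves (ii).
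\end{proof}

The same example shows that, up to a constant factor, Corollary~\ref{Fcor} contains every trace function that is monotone under Schwarz maps.

\begin{thm}\label{equiv}
Let $a,b\ge0$ and $0<\theta<\frac12$. Let $F$ be continuous and nondecreasing on $[0,\infty)$ with $F(0)=0$. Suppose that $\tr[F(|W|)]\le\tr[F(|Z|)]$ for all doubly stochastic Schwarz maps in all dimensions, and all $A,B,K$. Then $C^{-1}F\le F_1\le CF$ for some nondecreasing $F_1$ such that $F_1(x^{1-\theta})$ is convex and $F_1(x^\theta)$ is concave. The constant $C$ depends only on $\theta$.
\end{thm}

\begin{proof}
Put $H(y)=F(y^{1-\theta})$, $\kappa=1/(1-\theta)$ and $\nu=(1-\theta)/\theta$. By Corollary~\ref{char} with $n=2$, $F(x^\theta)$ is concave. Hence $H(\lambda y)\le\lambda^\nu H(y)$ for $\lambda\ge1$.

Rescaling $K$ in \eqref{exWZ} gives $kH\big((1-2/k)^\kappa y/k\big)\le H(y)$ for all $y>0$ and $k\ge3$. Since $(1-2/k)^\kappa\ge1/9$, we get $kH(y/k)\le9^\nu H(y)$. It follows that
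$$H(x)/x\le2\cdot9^\nu H(y)/y\qquad{\rm for}\quad0<x\le y\ .$$
To see this, take $k=\lfloor y/x\rfloor$ if $y\ge3x$, and use the monotonicity of $H$ otherwise.

Let $h(y)=\sup_{0<x\le y}H(x)/x$ and $H_1(y)=\int_0^yh(x)\dd x$. Then $h$ is nondecreasing and $y^{1-\nu}h(y)$ is nonincreasing. Thus $H_1$ is convex and $H_1(y^{1/\nu})$ is concave. Moreover,
$$\frac{H(y)}\nu\le\int_0^y\frac{H(x)}x\dd x\le H_1(y)\le yh(y)\le2\cdot9^\nu H(y)\ .$$
Take $F_1(x)=H_1(x^\kappa)$.
\end{proof}

\begin{remark}
Let $\varphi$ be a faithful normal state with density $D$ on a von Neumann algebra, and let $a,b\ge0$ with $a+b=1/r\le1$. Le Merdy and Zadeh \cite{LZ} ask when $D^axD^b\mapsto D^aT(x)D^b$ is bounded on $L^r$ for every $2$-positive $T$ with $\varphi\circ T\le\varphi$. They prove that $a,b\le\frac12$ is sufficient, and give counterexamples in part of the remaining region. The pinching example above covers all of that region.

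Indeed, if $a>\frac12$ or $b>\frac12$, it provides $A,B\in M_2^{++}(\C)$ and $K$ with $\|W\|_r>\|Z\|_r$. We may scale so that $D_0=A\oplus B$ has trace $1$. Let $\Psi={\rm Id}_2\otimes\Phi$, and give $M_4(\C)\oplus M_4(\C)$ the state with density $\frac12(D_0\oplus\Psi^\dagger(D_0))$. The unital completely positive map $T(x\oplus y)=\Psi(y)\oplus\tr[D_0x]\one$ preserves this state. Testing on $0\oplus(E_{12}\otimes K)$ shows that the induced map on $L^r$ has norm greater than $1$. Now form the direct sum of the tensor powers $T^{\otimes l}$, $l\ge1$, giving the $l$-th product state the weight $2^{-l}$. The induced map is unbounded.
\end{remark}

\end{document}
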